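\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ee}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tbar}{\overline{\tau}}
\newcommand{\til}{\widetilde{\tau}}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title{\bf A SHORT PROOF OF THE CONTINUUM TREE LIMIT\\
FOR THE RANGE OF RANDOM WALKS\\ ON REGULAR TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on a rooted regular tree, of finite or infinite degree, steps away
from the root with probability $1/2+\ee$, selecting a child according to fixed
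weights. Duquesne (2005) gave a limit theorem, as $\ee\to0$, for the left and
right contour and height processes of its range. We give a short elementary
proof, for arbitrary non-degenerate weights. We count the vertices of the range
in their order of discovery, where a law of large numbers is easy, and we
recover the lexicographical order from finitely many sample points. The
statement needs one correction. If $B^{(-2)}$ is Brownian motion with drift $-2$
and $I^{(-2)}$ is its running infimum, the limit is $B^{(-2)}-3I^{(-2)}$, run at
Duquesne's speed $\gamma$. The limit $2B^{(-2)}-4I^{(-2)}$ in the original paper
comes from a spurious factor $2$ and cannot hold.

\medskip
\noindent{\it MSC subject classifications:} 60F17, 60J80, 05C05, 05C80.

\medskip
\noindent{\it Key words and phrases:} random walk, range, regular tree, contour
process, height process, shuffling, continuum random tree.
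\end{abstract}

\section{Introduction.}

A biased random walk on a tree that is close to the boundary between recurrence
and transience visits a set of vertices which looks, on a large scale, like a
Brownian tree. Duquesne \cite{Du} studied this phenomenon for slightly transient
walks on regular trees. For the critical walk on a Galton--Watson tree, Peres and
Zeitouni \cite{PZ} obtained the scaling limit of the height, and A\"id\'ekon and
de Raph\'elis \cite{AdR} that of the range. Ranges of branching walks are treated
in \cite{DKLT,DK}. These later limit theorems for ranges concern metric spaces.
The theorem of \cite{Du} also keeps the planar order that the range inherits from
the ambient tree, and we know of no other proof of it. The purpose of this paper
is to give a short one.

Let $\U$ be the tree of finite words on the alphabet $\{1,2,\ldots\}$, rooted at
the empty word and ordered lexicographically. Fix weights $\ba=(a_i;\,i\ge1)$ with
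$0\le a_i<1$ and $\sum a_i=1$. For $\ee\in(0,1/2)$ put
$$u=1/2+\ee,\qquad d=1/2-\ee .$$
Starting from the empty word, append the letter $i$ with probability $ua_i$, erase
the last letter with probability $d$, and repeat. An attempt to erase from the
empty word kills the walk. Let $W=(W_m;\,m\ge0)$ be this walk conditioned never to
be killed, and let $\tau_\ee$ be its range $\{W_m;\,m\ge0\}$, viewed as an ordered
tree. The $b$-ary tree is the case where $a_i=0$ for $i>b$. Let $X_1,X_2,\ldots$ be
the weights of independent letters with law $\ba$. Since
$X_j\le\max_i a_i<1$, the formula
\begin{equation}\label{gamma}
1/\gamma=\E\big[(1+X_1+X_1X_2+X_1X_2X_3+\cdots)^{-1}\big]
\end{equation}
defines a finite constant $\gamma$.

Theorem \ref{main} states that the rescaled left and right contours of $\tau_\ee$
converge to independent copies of $(Y_{\gamma s};\,s\ge0)$, where
\begin{equation}\label{Y}
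Y=B^{(-2)}-3I^{(-2)},\qquad B^{(-2)}_s=B_s-2s,\qquad
I^{(-2)}_s=\inf_{r\le s}B^{(-2)}_r ,
\end{equation}
and $B$ is a standard Brownian motion. The hypotheses, the scaling, the modes of
convergence and the constant $\gamma$ are those of \cite[Theorem 2.1]{Du}.
{\bf The limit process is different}: that theorem has $2B^{(-2)}-4I^{(-2)}$ in
place of $Y$, and is false as printed. Section \ref{statement} shows this and
locates the slip.

Here is an outline of the proof. As in \cite{Du}, the height of the walk is the
contour of an auxiliary tree $\tbar$, which is mapped onto the range. Reordering
siblings at random turns $\tbar$ into a tree $\til$ whose limit follows from
Donsker's theorem. We compare $\tau_\ee$ with $\til$ in three steps.
\begin{enumerate}
\item In $m$ steps the walk visits about $m/(2\gamma)$ vertices, because
$1/(2\gamma)$ is its escape probability when $\ee=0$. So a uniform vertex of the
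(truncated) range and a uniform vertex of $\tbar$ can be chosen to be discovered
at almost the same time.
\item Sample $k$ such pairs. At each branch point of the sample, sort the branches
by the words that the walk wrote along them. These words are independent and
identically distributed, so the result is a uniform reordering. It also puts the
sample in the same order as the range does.
\item In any ordered tree, the $i$-th smallest of $k$ uniform vertices has relative
rank close to $i/k$. Hence the two contours match at the sample points, and a
deterministic bound fills in the gaps.
\end{enumerate}
We therefore never count the vertices of the range that precede a given one. That
count is the long part of \cite{Du} (Propositions 3.3 and 3.4 and Section 3.3
there), and requires moment estimates for a branching process indexed by $\U$. We
also need no limit theorem for Galton--Watson height processes. Our tools are
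Donsker's theorem, the Glivenko--Cantelli theorem, the gambler's ruin formula, and
the inequalities of Chebyshev and Doob.

Several ingredients are borrowed. The marked tree $\tbar$, its shuffling, its
truncation and its decomposition along the spine are from \cite{Du}; general limit
theorems for trees such as $\til$ are in \cite{DuGWI}. Recovering a contour from a
uniform sample is an idea of Aldous \cite[Theorem 20]{Al}, also used in \cite{Du}.
Addario-Berry and Albenque \cite{AA1,AA2} compare labelled trees with their
shufflings by treating the branch points of a sample separately, which is close in
spirit to our second step. Computing a range from an escape probability goes back
to Dvoretzky and Erd\H{o}s \cite{DE} and to Kesten, Spitzer and Whitman
\cite[Section 4]{Sp}. The coding of geometric Galton--Watson trees by simple walks
is due to Harris \cite{Ha}. Everything we need from these works is proved below.

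Section 2 sets the notation and states the theorem. Section \ref{comb} contains two
combinatorial lemmas. The theorem is proved in Section \ref{proofmain}, except for
the law of large numbers, which is proved in Section \ref{prooflln}.

\section{Preliminaries and definitions}

\subsection{Trees and sin-trees}

An {\it ordered tree} is a locally finite rooted tree in which the children of each
vertex are linearly ordered. This induces the lexicographical order $\le$ on its
vertices. We write $|v|$ for the height of $v$, $v\wedge w$ for the last common
ancestor of $v$ and $w$, and $\dist$ for the graph distance. A vertex counts as one
of its own ancestors.

A {\it sin-tree} is an ordered tree with exactly one infinite line of descent
$v^*_0,v^*_1,\ldots$ from the root, called the {\it spine}. Removing the spine leaves
finite trees, the {\it bushes}, each lying to its left or to its right. Since
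$|W_m|\to\infty$, the range $\tau_\ee$ is a sin-tree.

By a {\it GW tree} we mean a Galton--Watson tree with offspring law $\mu(k)=ud^k$,
$k\ge0$, whose mean is $d/u<1$. It equals a given ordered tree with $e$ edges with
probability $u^{e+1}d^e$. To {\it shuffle} a tree is to put the children of each
vertex in a uniform random order, independently for different vertices. As
$u^{e+1}d^e$ depends only on $e$, shuffling and taking the mirror image both
preserve the law of a GW tree.

\subsection{The encoding of sin-trees}

Walk around an ordered tree $t$ at unit speed, from left to right, starting at the
root. The height at time $s$ is the {\it left contour process} $C_s(t)$. If $t$ is
finite, the tour lasts $2(\#t-1)$, and we put $C_s(t)=0$ for all other $s\in\R$. If
$t$ is a sin-tree, the tour never ends. Vertices are first reached in
lexicographical order. Numbering them from $0$ gives their {\it ranks}, and the
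{\it left height process} $H_r(t)$ is the height of the vertex of rank $r$. The right
processes $C^\bullet(t)$ and $H^\bullet(t)$ are the left processes of the mirror
image of $t$. We use two standard facts.
\begin{description}
\item[(C1)] The vertex $v$ of rank $r$ is first reached at time $2r-|v|$.
\item[(C2)] If the tour is at $v$ at time $s$ and at $w$ at time $s'\ge s$, then
$\min_{[s,s']}C(t)=|v\wedge w|$.
\end{description}

\subsection{Statement of the main result}\label{statement}

\begin{theorem}\label{main}
Let $\gamma$ be given by \eqref{gamma}, and let $Y$ and $Y^\bullet$ be independent
copies of the process \eqref{Y}. As $\ee\to0$,
\begin{align*}
(i)&\qquad \big(\ee C_{s/\ee^2}(\tau_\ee),\ \ee C^\bullet_{s/\ee^2}(\tau_\ee)\big)_{s\ge0}
\longrightarrow\big(Y_{\gamma s},Y^\bullet_{\gamma s}\big)_{s\ge0},\\
(ii)&\qquad \big(\ee H_{\lfloor s/2\ee^2\rfloor}(\tau_\ee),\
\ee H^\bullet_{\lfloor s/2\ee^2\rfloor}(\tau_\ee)\big)_{s\ge0}
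\longrightarrow\big(Y_{\gamma s},Y^\bullet_{\gamma s}\big)_{s\ge0}
\end{align*}
in distribution, in $C([0,\infty),\R^2)$ for $(i)$ and in the Skorokhod space
for $(ii)$.
\end{theorem}

\noindent{\bf Comments.} References to \cite{Du} follow its arXiv version.

{\bf (a)} The limit stated in \cite{Du} is $2D_{\gamma s}$, where
$D=B^{(-2)}-2I^{(-2)}$. Its quadratic variation is $4\gamma s$, while that of
$Y_{\gamma s}$ is $\gamma s$. So Theorem \ref{main} disproves that statement.
Changing the constants does not repair it. If $(\lambda D_{cs})$ had the law of
$(Y_{\gamma s})$, the quadratic variations would give $\lambda^2c=\gamma$. The two
means would then be asymptotic to $2\sqrt{2\gamma s/\pi}$ and
$3\sqrt{2\gamma s/\pi}$ as $s\to0$.

{\bf (b)} The slip is in the proof of \cite[Lemma 3.6]{Du}. There the height process
of a forest of GW trees, rescaled as in $(ii)$, is assigned the limit
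$2(B^{(-2)}-I^{(-2)})$. But the contours of these trees are pieces of a walk with
steps $\pm1$ and drift $-2\ee$ (see \cite[Remark 2.2]{Du}), so the limit is
$B^{(-2)}-I^{(-2)}$. The spine contributes a further $-2I^{(-2)}$, as computed in
\cite{Du}. The sum is $Y$ instead of $2D$.

{\bf (c)} If $a_1=\cdots=a_b=1/b$, then \eqref{gamma} gives $\gamma=b/(b-1)$.

\section{Proof of the main result}

From now on $\tau=\tau_\ee$. A random quantity is $O(\ee^{-p})$ if its product with
$\ee^p$ is tight as $\ee\to0$, and $o(\ee^{-p})$ if this product tends to $0$ in
probability. Paths indexed by integers are interpolated linearly.

\subsection{Combinatorial results}\label{comb}

We grow a tree $\tbar$ by moving a pointer, which starts at the root. When $W$
appends a letter, we give the current vertex a new last child, mark this child with
the letter, and move to it. When $W$ erases a letter, we move to the parent. The
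result is a sin-tree with left contour $|W|$ and with no bush on the right. The
conditioning of $W$ involves only heights, so given $\tbar$ the marks are i.i.d.\
with law $\ba$.

The {\it track} $\Tr(v)$ of $v\in\tbar$ is the word of the marks read from the root
to $v$. Thus $W_m$ is the track of the position of the pointer at time $m$. The map
$\Tr$ sends $\tbar$ onto $\tau$, preserves heights, and does not increase distances.
In particular, by (C2),
\begin{equation}\label{distW}
\dist(W_m,W_{m'})\le|W_m|+|W_{m'}|-2\min_{[m,m']}|W|,\qquad m\le m'.
\end{equation}
For $n\ge1$, let $N_n$ be the first time from which $|W|$ stays in $[n,\infty)$. It
is the time at which the pointer reaches $v_n^*$.

\begin{lemma}\label{law}
The numbers of bushes attached to $v_0^*,v_1^*,\ldots$ in $\tbar$ are i.i.d.\ with
law $\mu$. Given these numbers, the bushes are independent GW trees.
\end{lemma}

\begin{proof}
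Take a nonnegative path from $0$ with $e$ up-steps, whose last step goes from $n-1$
to $n$. The unconditioned height follows it with probability $u^ed^{e-n}$, and then
stays in $[n,\infty)$ with exactly the probability of the conditioning event. So
$(|W_m|;\,m\le N_n)$ equals this path with probability $u^ed^{e-n}$. The path
specifies the numbers $k_0,\ldots,k_{n-1}$ of bushes at $v_0^*,\ldots,v_{n-1}^*$ and
the bushes themselves. If these have $e_1,e_2,\ldots$ edges, then
$e=n+\sum_i(e_i+1)$, and
\[u^ed^{e-n}=\prod_j ud^{k_j}\ \prod_i u^{e_i+1}d^{e_i}.\qedhere\]
\end{proof}

The next lemma controls a contour between sample points.

\begin{lemma}\label{gaps}
Let $w_1\le\cdots\le w_k$ be vertices of a finite ordered tree $t$, first reached at
times $s_1\le\cdots\le s_k$. Let $w_0=w_{k+1}$ be the root, $s_0=0$ and
$s_{k+1}=2(\#t-1)$. Suppose that $\dist(w_i,w_{i+1})\le\rho$ for $0\le i\le k$, and
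that every vertex is within distance $\rho$ of one of $w_0,\ldots,w_{k+1}$. Then
$$\big|C_s(t)-|w_i|\big|\le2\rho\qquad\text{for } s\in[s_i,s_{i+1}],\quad 0\le i\le k.$$
\end{lemma}

\begin{proof}
We may assume that $s$ is an integer. Let $w$ be the vertex visited at time $s$. By
(C2), $|w|\ge|w_i\wedge w_{i+1}|\ge|w_i|-\rho$. Now choose $j$ with
$\dist(w,w_j)\le\rho$. One of the times $s_i,s_{i+1}$ lies between $s$ and $s_j$. So
(C2) gives $|w|-\rho\le|w\wedge w_j|\le\max(|w_i|,|w_{i+1}|)\le|w_i|+\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $\til$ be a shuffling of $\tbar$. We first find its limit.

\begin{lemma}\label{shuffled}
As $\ee\to0$, $\big(\ee C_{s/\ee^2}(\til),\,\ee C^\bullet_{s/\ee^2}(\til)\big)_{s\ge0}$
converges in distribution to $(Y,Y^\bullet)$.
\end{lemma}

\begin{proof}
Let $L_j$ be the number of left bushes attached to $v_0^*,\ldots,v_{j-1}^*$ in
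$\til$. By Lemma \ref{law} and symmetry, $L$ is a random walk whose steps have mean
$d/(2u)\to1/2$ and bounded variance. Hence $\ee L_{s/\ee}\to s/2$ in probability,
uniformly on compact sets.

Also by Lemma \ref{law}, the left bushes and the mirror images of the right bushes,
in the order in which the two contours meet them, form two independent sequences of
i.i.d.\ GW trees. Concatenate the contours of the left bushes, inserting a down-step
after each, and call the resulting path $Q$. A given bush with $e$ edges has
probability $d^eu^{e+1}$ and contributes $e$ up-steps and $e+1$ down-steps. So $Q$ is
a random walk with steps $+1$ and $-1$ of probabilities $d$ and $u$. Put
$$J_m=-\min_{i\le m}Q_i,\qquad A_m=\min\{j:L_j>J_m\},\qquad\theta_m=m+J_m+A_m .$$
At time $m$, the path $Q$ is at height $Q_m+J_m$ in bush number $J_m+1$, whose root
has height $A_m$ in $\til$. To get there, the contour of $\til$ makes $J_m+A_m$ more
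steps than $Q$: it enters $J_m+1$ bushes and climbs $A_m-1$ edges of the spine.
Therefore
$$C_{\theta_m}(\til)=Q_m+J_m+A_m .$$
By Donsker's theorem and the limit of $L$,
$$\big(\ee Q_{s/\ee^2},\ \ee J_{s/\ee^2},\ \ee A_{s/\ee^2}\big)_{s\ge0}\longrightarrow
\big(B^{(-2)},\,-I^{(-2)},\,-2I^{(-2)}\big),$$
and the three limits add up to $Y$. They are continuous and start at $0$. So
$\theta_0=o(1/\ee)$ and, for each $T$, uniformly in $m\le T/\ee^2$, we have
$\theta_{m+1}-\theta_m=o(1/\ee)$ and $\theta_m-m=O(1/\ee)$. Since contours are
$1$-Lipschitz, it follows that $\ee C_{\cdot/\ee^2}(\til)\to Y$. The same argument
applies on the right, with a walk independent of $Q$.
\end{proof}

\noindent{\bf Removing the conditioning.} Consider words that are infinite to the
left, that is, sequences of letters indexed by $\{j\in\Z:j\le h\}$ for some
{\it height} $h\in\Z$. Let $\hW_0$ have height $0$ and i.i.d.\ letters with law
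$\ba$. Let $\hW$ evolve by i.i.d.\ steps, appending $i$ with probability $ua_i$ and
erasing with probability $d$. Its height $S$ is a random walk with drift $2\ee$. Let
$g$ be the first time at which $S$ attains its overall minimum. The event $\{g=m\}$
says that $S$ has a strict record low at time $m$ and never goes below $S_m$
afterwards. So the steps after $g$ are distributed as those of $W$, and we may
assume that
$$\hW_{g+m}=\hW_g\,W_m\quad\text{(concatenation)},\qquad|W_m|=S_{g+m}-S_g .$$
The constant $\gamma$ enters only through the following lemma, which is proved in
Section \ref{prooflln}.

\begin{lemma}\label{lln}
For every $T>0$,
$$\max_{0\le m\le m'\le T/\ee^2}\Big|\#\{\hW_m,\ldots,\hW_{m'}\}-\frac{m'-m}{2\gamma}\Big|
=o(\ee^{-2}).$$
\end{lemma}

\noindent{\bf Truncation.} Fix $x>0$, and put $n=\lfloor x/\ee\rfloor$ and $N=N_n$.
Let $\bar t$ and $\tilde t$ be obtained from $\tbar$ and $\til$ by deleting the
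strict descendants of $v_n^*$, and let
$$t=\{W_0,\ldots,W_N\}=\Tr(\bar t).$$
The trees $\bar t$ and $\tilde t$ have the same vertices, in different orders. Up to
and including height $n$, the tree $t$ coincides with $\tau$, and $\tilde t$
with $\til$.

The process $(d/u)^{S_m/2}$ is a positive supermartingale with mean
$(1-4\ee^2)^{m/2}$. As $S_{g+N}\le n$, the maximal inequality gives
$$\P(g+N\ge T/\ee^2)\le(u/d)^{n/2}(1-4\ee^2)^{T/2\ee^2}
\xrightarrow[\ee\to0]{}e^{2x-2T}.$$
Thus $g+N=O(\ee^{-2})$. By Donsker's theorem, all heights in $\bar t$ and $t$ are
then $O(1/\ee)$. By (C1) and Lemma \ref{lln},
\begin{equation}\label{sizes}
\#\bar t=\frac N2+O(1/\ee),\qquad
\#\{W_0,\ldots,W_m\}=\frac m{2\gamma}+o(\ee^{-2})\quad\text{uniformly in }m\le N .
\end{equation}

We now choose the shuffling so that it imitates the order of the range. In
\cite{Du} siblings are sorted by their own marks, but this does not make $\Tr$
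increasing. Indeed, if $v<v'$ are siblings with equal marks and $v''$ is a child of
$v$, then $v''<v'$ and $\Tr(v'')>\Tr(v')$. We sort by words instead.

\begin{lemma}\label{coupling}
Fix $k\ge2$. One can construct a shuffling $\til$ of $\tbar$, together with vertices
$v_1,\ldots,v_k$ of $\tilde t$ and $w_1,\ldots,w_k$ of $t$, so that:
\begin{itemize}
\item[(a)] given $\tilde t$, the $v_i$ are i.i.d.\ uniform on $\tilde t$, and given
$t$, the $w_i$ are i.i.d.\ uniform on $t$;
\item[(b)] $\dist(\Tr(v_i),w_i)=o(1/\ee)$ for each $i$;
\item[(c)] with probability tending to $1$, the $v_i$ are distinct and, for all
$i,j$, $v_i<v_j$ in $\tilde t$ if and only if $w_i<w_j$ in $t$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it The samples.} Let $U=(U_1,\ldots,U_k)$ be i.i.d.\ uniform on $(0,1)$ and
independent of $\hW$. Let $v_i$ be the $\lceil U_i\#\bar t\,\rceil$-th vertex created
by the pointer, counting the root first. Let $w_i$ be the $\lceil U_i\#t\rceil$-th
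distinct vertex visited by $W$. By (C1) and \eqref{sizes}, both are discovered at
times of the form $U_iN+o(\ee^{-2})$. So (b) follows from \eqref{distW} and
Donsker's theorem for $S$.

\smallskip
{\it The branch points are far apart.} List the $v_i$ in their order of discovery.
Consider their $k$ heights, and the $k-1$ heights of the last common ancestors of
consecutive ones. By (C2), every $|v_i\wedge v_j|$ with $i\ne j$ is one of these
$k-1$ numbers. Let $\ell\ge0$ be the smallest distance between two entries of the
whole list of $2k-1$ numbers. We claim that
\begin{equation}\label{far}
\lim_{\delta\to0}\limsup_{\ee\to0}\P(\ee\ell\le\delta)=0 .
\end{equation}
Any sequence $\ee\to0$ has a subsequence along which
$(\ee S_{\cdot/\ee^2},\ee^2g,\ee^2N,U)$ converges in law to some $(\beta,g_*,N_*,U)$.
Here $\beta$ is a Brownian motion with drift $2$, and $U$ is independent of the
rest. Also $N_*>0$, because $\beta_{g_*+N_*}-\beta_{g_*}=x$. Along this subsequence,
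$\ee\ell$ converges in law to the smallest gap among the values of $\beta$ at the
times $g_*+U_iN_*$ and its minima between consecutive such times. For $k$ fixed
distinct times, these $2k-1$ numbers are a.s.\ distinct: the values are, and given
the values, the minima are independent and have no atoms. By Fubini's theorem, a.s.\
this holds for Lebesgue-almost all $k$-tuples of times. So it holds a.s.\ for our
random times, which have a density given $(\beta,g_*,N_*)$. This proves \eqref{far}.

\smallskip
{\it The shuffling.} Call {\it skeleton} the subtree of $\bar t$ formed by the
ancestors of $v_1,\ldots,v_k$. Suppose that $z$ and one of its siblings belong to the
skeleton. The {\it segment} of $z$ is the path that starts at $z$ and climbs in the
skeleton up to the first leaf or branch point of the skeleton (possibly $z$ itself).
Segments are disjoint and are determined by $(\tbar,U)$. The parent of $z$ and the
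top of its segment have different heights, both in our list, so the segment has at
least $\ell$ vertices.

Give each non-root vertex $z$ of $\tbar$ an infinite word $\xi_z$. It consists of the
marks along the segment of $z$, if $z$ has one, followed by fresh independent letters
with law $\ba$. No mark is used twice. So, given $(\tbar,U)$, all the letters of all
these words are i.i.d.\ with law $\ba$. Two of the words share their first $r$
letters with probability $q^r$, where $q=\sum a_i^2<1$; in particular they are a.s.\
distinct. Define $\til$ by sorting each set of siblings in the lexicographical order
of their words. Given $(\tbar,U)$, these orders are independent and uniform. Hence
$\til$ is a shuffling of $\tbar$, the pair $(\tbar,\til)$ is independent of $U$, and
(a) holds.

\smallskip
{\it The orders agree.} Put $r=\lfloor\ell/2\rfloor$, and suppose that $r\ge1$. For
$i\ne j$, let $h=|v_i\wedge v_j|$, so that $|v_i|,|v_j|\ge h+2r$. Let $z$ and $z'$ be
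the children of $v_i\wedge v_j$ leading to $v_i$ and $v_j$. The words $\Tr(v_i)$ and
$\Tr(v_j)$ share their first $h$ letters. Their next $r$ letters are the first $r$
letters of $\xi_z$ and of $\xi_{z'}$, respectively. If $\dist(\Tr(v_i),w_i)\le r$,
then $w_i$ has the same first $h+r$ letters as $\Tr(v_i)$, and likewise for $j$. If
moreover $\xi_z$ and $\xi_{z'}$ differ within their first $r$ letters, then $w_i$ and
$w_j$ compare as $\xi_z$ and $\xi_{z'}$ do, that is, as $v_i$ and $v_j$ do in
$\tilde t$. So the event in (c) fails with probability at most
$$k^2\,\E[q^r]+\P\big(\max_i\dist(\Tr(v_i),w_i)>r\big),$$
which tends to $0$ by (b) and \eqref{far}.
\end{proof}

\noindent{\bf Comparison of the truncated contours.} Put
$$c(s)=\ee C_{s/\ee^2}(t),\quad\zeta=2\ee^2(\#t-1),\qquad
\tilde c(s)=\ee C_{s/\ee^2}(\tilde t),\quad\tilde\zeta=2\ee^2(\#\tilde t-1).$$
We use the construction of Lemma \ref{coupling}. It depends on $k$, but the laws of
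$\til$ and $\tilde t$ do not. Write $\Xi\approx\Xi'$ if
$$\lim_{k\to\infty}\limsup_{\ee\to0}\P(|\Xi-\Xi'|>\eta)=0\qquad\text{for every }\eta>0 .$$
When $\Xi-\Xi'$ depends on an index $i$ or a time $s$, this is meant for its supremum.
By \eqref{sizes}, $\zeta$ and $\tilde\zeta$ are tight and $\tilde\zeta\approx\gamma\zeta$.

The contour of $\tilde t$ is the left contour of $\til$ stopped at $v_n^*$, followed
by the time reversal of its right contour stopped at $v_n^*$. So Lemma \ref{shuffled}
and the tightness of $\tilde\zeta$ give, for any random $\delta\ge0$,
\begin{equation}\label{modulus}
\delta\approx0\quad\Longrightarrow\quad
\sup_{|s-s'|\le\delta}|\tilde c(s)-\tilde c(s')|\approx0 .
\end{equation}

Relabel each of the two samples in increasing order, in $\tilde t$ and in $t$
respectively. By (c), the two relabellings coincide with probability tending to $1$,
so (b) still holds. Let $v_0,v_{k+1},w_0,w_{k+1}$ be the roots. For $1\le i\le k$,
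let $\tilde s_i$ and $s_i$ be $\ee^2$ times the times at which the contours of
$\tilde t$ and $t$ first reach $v_i$ and $w_i$. Put $\tilde s_0=s_0=0$,
$\tilde s_{k+1}=\tilde\zeta$ and $s_{k+1}=\zeta$.

By (a), the ranks of $w_1,\ldots,w_k$ are distributed, given $t$, as
$\lfloor V_{(1)}\#t\rfloor,\ldots,\lfloor V_{(k)}\#t\rfloor$, where the $V_{(i)}$ are
the order statistics of $k$ independent uniform variables on $(0,1)$. The same holds
in $\tilde t$. By the Glivenko--Cantelli theorem, $V_{(i)}\approx i/(k+1)$. Since
heights are $O(1/\ee)$, (C1) yields $s_i\approx i\zeta/(k+1)$ and
$\tilde s_i\approx i\tilde\zeta/(k+1)$. Hence
\begin{equation}\label{times}
\tilde s_{i+1}\approx\tilde s_i\approx\gamma s_i\approx\gamma s_{i+1}.
\end{equation}
By \eqref{modulus}, \eqref{times} and (C2), the tree $\tilde t$ and the vertices $v_i$
satisfy the hypotheses of Lemma \ref{gaps} for some $\rho$ with $\ee\rho\approx0$.
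The map $\Tr$ sends $\tilde t$ onto $t$ and does not increase distances. So $t$ and
the $w_i$ satisfy them with $\rho+2\max_i\dist(\Tr(v_i),w_i)$ in place of $\rho$.
Lemma \ref{gaps}, (b), \eqref{times} and \eqref{modulus} now give, for
$s\in[s_i,s_{i+1}]$,
$$c(s)\approx\ee|w_i|\approx\ee|v_i|=\tilde c(\tilde s_i)\approx\tilde c(\gamma s).$$
The functions $c$ and $\tilde c$ vanish outside $[0,\zeta]$ and $[0,\tilde\zeta]$, and
$\tilde\zeta\approx\gamma\zeta$. Using \eqref{modulus} again, we obtain, uniformly in
$s\in\R$,
\begin{equation}\label{compare}
c(s)\approx\tilde c(\gamma s),\qquad c(\zeta-s)\approx\tilde c(\tilde\zeta-\gamma s).
\end{equation}
The second relation compares the right contours of $t$ and $\tilde t$.

\medskip
\noindent{\bf End of the proof.} Fix $T>0$ and $\eta\in(0,1)$. By Lemma
\ref{shuffled}, choose $x$ such that, for small $\ee$ and with probability at least
$1-\eta$, both rescaled contours of $\til$ stay below $x-2$ on $[0,\gamma T]$. Then
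choose $k$ such that, for small $\ee$ and with probability at least $1-\eta$, both
errors in \eqref{compare} are at most $\eta$.

The contours of $\tilde t$ and $\til$ agree until they reach height $n$, and so do
those of $t$ and $\tau$. Suppose that both events above occur. Since $\ee n>x-1$, the
rescaled contours of $\tilde t$ equal those of $\til$ on $[0,\gamma T]$. Those of $t$
then stay below $x-1$ on $[0,T]$, so they equal those of $\tau$ there. Thus, for all
small $\ee$, we have coupled $\tau$ and $\til$ so that, with probability at least
$1-2\eta$,
$$\sup_{s\le T}\ \ee\big|C_{s/\ee^2}(\tau)-C_{\gamma s/\ee^2}(\til)\big|\le\eta
\qquad\text{and}\qquad
\sup_{s\le T}\ \ee\big|C^\bullet_{s/\ee^2}(\tau)-C^\bullet_{\gamma s/\ee^2}(\til)\big|\le\eta .$$
As $T$ and $\eta$ are arbitrary, $(i)$ follows from Lemma \ref{shuffled}.

Finally, (C1) gives $H_r(\tau)=C_{2r-H_r(\tau)}(\tau)$. By $(i)$, this shows first that
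$H_r(\tau)=O(1/\ee)$, and then that $H_r(\tau)-C_{2r}(\tau)=o(1/\ee)$, uniformly in
$r\le T/\ee^2$. The same holds for the mirror image of $\tau$, and $(ii)$ follows.
\qed

\subsection{Proof of Lemma \ref{lln}}\label{prooflln}

The walk $\hW$ also makes sense for $\ee=0$, which we now allow. For
$K\in\{1,2,\ldots,\infty\}$, let $\chi^K_j$ be the indicator that $\hW$ does not
return to $\hW_j$ in the $K$ steps after time $j$. Read from the end, the letters of
$\hW_j$ are i.i.d.\ with law $\ba$, since erasing and appending both preserve this
property. So the sequence $(\chi^K_j;\,j\ge0)$ is stationary. Let $p_K(\ee)$ be its
mean. For finite $K$, the variable $\chi_j^K$ is a function of the last $K$ letters
of $\hW_j$ and of the next $K$ steps, and $p_K$ is a polynomial in $\ee$.

\medskip
\noindent{\bf The escape probability.} Condition on $\hW_0$. Let $z_j$ be $\hW_0$
with its last $j$ letters erased, and let $X_j$ be the weight of the last letter of
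$z_{j-1}$. From $z_j$, $j\ge1$, the walk steps to $z_{j-1}$ with probability $uX_j$
and to $z_{j+1}$ with probability $d$. Otherwise it starts an excursion off the line
$\{z_0,z_1,\ldots\}$, which either returns to $z_j$ or lasts forever. Until an
infinite excursion occurs, the moves along the line thus form a birth-and-death
chain with odds $uX_j:d$. By the gambler's ruin formula, this chain, started from
$z_1$, avoids $z_0$ forever with probability
$(\sum_{j\ge0}(u/d)^jX_1\cdots X_j)^{-1}$. An infinite excursion also prevents a
return to $z_0$. Since the first step goes to $z_1$ with probability $d$,
$$p_\infty(\ee)\ \ge\ d\;\E\Big[\Big(\sum_{j\ge0}(u/d)^jX_1\cdots X_j\Big)^{-1}\Big].$$
For $\ee=0$ this is an equality: $S$ is recurrent, so there is no infinite excursion,
and an upward first step is a.s.\ followed by a return. Hence $p_\infty(0)=1/(2\gamma)$.
Using $X_j\le\max_i a_i<1$ and dominated convergence, we get
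\begin{equation}\label{escape}
\liminf_{\ee\to0}p_\infty(\ee)\ge\frac1{2\gamma}=\lim_{K\to\infty}p_K(0).
\end{equation}

\noindent{\bf Decorrelation.} Fix $K<\infty$. For $j\ge K$, let
$F_j=\{S_j-\min_{[K,j]}S\ge K\}$. On $F_j$, the last $K$ letters of $\hW_j$ were
written after time $K$. So $\chi^K_j\mathbf 1_{F_j}$ is a function of the steps after
time $K$, and is independent of $\chi^K_0$. By time reversal of the increments of $S$,
$$|\operatorname{Cov}(\chi^K_0,\chi^K_j)|\le\P(F_j^c)=\P\big(\max_{[0,j-K]}S<K\big).$$
The right side is largest when $\ee=0$, and in that case it tends to $0$ as
$j\to\infty$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\ee^2\sum_{j\le s/\ee^2}\chi^K_j\xrightarrow[\ee\to0]{}s\,p_K(0)
\quad\text{in probability.}
\end{equation}
As both sides are nondecreasing in $s$ and the limit is continuous, the convergence
is uniform on $[0,T]$.

\medskip
\noindent{\bf Conclusion.} Counting each vertex at its last visit in $[m,m']$ gives
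$$\sum_{j=m}^{m'}\chi_j^\infty\ \le\ \#\{\hW_m,\ldots,\hW_{m'}\}\ \le\
K+\sum_{j=m}^{m'}\chi_j^K .$$
So for all $m\le m'\le T/\ee^2$, the middle term differs from $\sum_{j=m}^{m'}\chi_j^K$
by at most
$$\Delta=K+\sum_{j\le T/\ee^2}(\chi^K_j-\chi^\infty_j).$$
By \eqref{escape}, $\limsup_{\ee\to0}\ee^2\E[\Delta]\le T\,(p_K(0)-1/(2\gamma))$, and this
bound tends to $0$ as $K\to\infty$. The lemma follows from \eqref{cheb} and Markov's
inequality, on letting $\ee\to0$ and then $K\to\infty$. \qed

\end{document}
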